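\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Un}{U}
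\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Res}{Res}
\newcommand{\sEnd}{\mathcal{E}\!\mathit{nd}}
\newcommand{\sHom}{\mathcal{H}\!\mathit{om}}
\newcommand{\Hoh}{\mathrm{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Degrees of Azumaya algebras with involution of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to Y$ be a quadratic \'etale morphism and let $A$ be an Azumaya algebra of degree $n$ over $X$ with trivial corestriction. Then $A$ is Brauer equivalent to an algebra of degree $2n$ with an involution of the second kind. First and Williams showed, using complex varieties, that $2n$ cannot be lowered when $n$ is even, and they asked about odd $n$. We prove that $2n$ is optimal for every $n\ge 2$, for smooth affine varieties over every field, and for every period compatible with index $n$. When $n$ is odd, some odd degree always occurs, but in our examples none below $n^2$ does. We determine exactly which degrees occur for all schemes over a given field. We also prove that the least dimension of a regular scheme over which the degree $2n$ is needed is $1$ when $n$ is even and $3$ when $n$ is odd.
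\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $K/F$ be a separable quadratic extension of fields with non-trivial automorphism $\lambda$. By the theorem of Albert, Riehm and Scharlau \cite[Thm.~3.1]{KMRT}, the only obstruction to extending $\lambda$ to an involution of a central simple $K$-algebra is the corestriction of its Brauer class. For a quadratic \'etale morphism of schemes $X\to Y$, the vanishing of the corestriction of an Azumaya algebra $A$ yields a $\lambda$-involution only on some algebra Brauer equivalent to $A$. This is due to Saltman \cite{Sal} and to Knus, Parimala and Srinivas \cite{KPS}, whose construction doubles the degree.

Auel, First and Williams \cite{AFW} showed that the corresponding doubling for involutions of the first kind is unavoidable in degree $4$, and raised the problem for the second kind. First and Williams \cite[Thm.~9.8]{FW} solved it in even degrees. For each even $n$, they found an algebra of degree, period and index $n$ with trivial corestriction, over a smooth affine complex variety, such that every equivalent algebra with $\lambda$-involution has degree divisible by $2n$. Their paper closes by asking whether the theorem holds for odd $n$ \cite[Question~9.9]{FW}. (These are Theorem~9.2.3 and Question~9.2.4 in the arXiv version.) The sequel \cite{FW2} settles two other problems from \cite{FW}, on ramified involutions. To our knowledge, the question about odd degrees has remained open.

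We answer it here, and we also determine the other degrees that can replace $2n$ and the dimension in which the doubling first becomes necessary. Write $\Deg_\lambda(A)$ for the set of degrees of the algebras with $\lambda$-involution that are Brauer equivalent to $A$, and $\langle a,b\rangle$ for the set of positive integers $ia+jb$ with $i,j\ge0$. Our results are the following.

\begin{enumerate}[label=(\arabic*)]
\item \emph{The bound $2n$ is sharp for every $n\geq 2$ and over every field.} There is an algebra $A$ of degree and index $n$ with trivial corestriction, over a smooth affine variety, such that $\Deg_\lambda(A)\subseteq\langle 2n,n^2\rangle$. Its period may be any divisor of $n$ having the same prime factors as $n$ (Theorem~\ref{th:main}).

\item \emph{Divisibility by $2n$ always fails when $n$ is odd.} The degrees that occur for all algebras of odd degree $n$ with trivial corestriction, over all schemes over a field $k$, are exactly the elements of $\langle 2n,d^2\rangle$. Here $d$ is the least odd dimension of a representation of $\SL_n$ over $k$ with central character $z\mapsto z^{(n+1)/2}$ (Theorem~\ref{th:universal}).

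\item \emph{The least dimension of a regular scheme over which $\min\Deg_\lambda(A)=2n$ can happen, with $\deg A=n$, is $1$ for even $n$ and $3$ for odd $n\geq 3$} (Theorem~\ref{th:dimension}).
\end{enumerate}

If $n=3$ or $k$ has characteristic $2$, then $d=n$, and the varieties in (1) already realize the set in (2). When $d>n$, the scheme we use to realize that set is not quasi-compact, and we do not know the exact list of odd degrees for varieties.

The examples of even degree in (3) are explicit, and the same method gives explicit complex surfaces. Let $R=\CC[x^{\pm1},y^{\pm1}]$, let $\lambda$ send $(x,y)$ to $(-x,y^{-1})$, and let $\zeta$ be a primitive $n$-th root of unity, with $n$ even. Then the symbol algebra
\[
A=R\langle u,v\rangle/(u^n-x,\ v^n-y,\ vu-\zeta uv)
\]
has all the properties listed in \cite[Thm.~9.8]{FW}; see Example~\ref{ex:torus}.

\subsection{Outline}

Section~\ref{sec:prelim} sets notation and constructs involutions on algebras of odd degree.

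Section~\ref{sec:sharp} proves (1) and (2). As in \cite{AW}, \cite{AFW} and \cite{FW}, we approximate a classifying space in the manner of \cite{Tot}, and our group is a variant of the group $Q_n$ of \cite[\S9]{FW}. The obstruction, however, is algebraic. We show that the Chern roots modulo $p$ of a bundle of small rank behave like the weights of a representation, and we count their orbits under the Weyl group. This principle is modelled on the study of maps between classifying spaces begun by Adams and Mahmud \cite{AM}.

Section~\ref{sec:dim} proves (3). In even degree the obstruction is the discriminant algebra. In odd degree we single out a conjugacy class of involutions at the generic point, and show that it extends over regular schemes of dimension at most $2$. The example in dimension $3$ is defined over $\RR$. There, the topology of the real locus bounds the signature of an involution from below, while a valuation bounds it from above.

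\section{Preliminaries}\label{sec:prelim}

Throughout, $\pi:X\to Y$ denotes a quadratic \'etale morphism of schemes and $\lambda$ its canonical involution. Azumaya algebras have constant degree. The \emph{period} of $A$ is the order of its Brauer class $[A]$, and the \emph{index} is the greatest common divisor of the degrees of the algebras in $[A]$. A \emph{$\lambda$-involution} is a $\lambda$-semilinear anti-automorphism whose square is the identity. In particular, it is an isomorphism $A\cong\lambda^*A^\op$.

\subsection{The Set of Degrees}

\begin{theorem}[{\cite[Thms.~3.1, 4.4]{Sal}, \cite[Thm.~4.2]{KPS}}]\label{th:saltman}
For an Azumaya algebra $A$ of degree $n$ over $X$, the conditions $\cores_{X/Y}[A]=0$, $\Deg_\lambda(A)\ne\emptyset$ and $2n\in\Deg_\lambda(A)$ are equivalent. If they hold and $X$ is the spectrum of a connected semilocal ring, then $A$ itself has a $\lambda$-involution.
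\end{theorem}

These conditions imply $\lambda^*[A]=-[A]$.

\begin{lemma}\label{lm:semigroup}
If $\deg A=n$ and $m\in\Deg_\lambda(A)$, then $\langle 2n,m\rangle\subseteq\Deg_\lambda(A)$.
\end{lemma}

\begin{proof}
Let $B\in[A]$ have degree $m$ and a $\lambda$-involution $\tau$. Write $A\cong\sEnd_B(M)$, with $M$ a locally projective $B$-module. Form the orthogonal sum of $i$ copies of the hyperbolic space on $M$ and $j$ copies of the unit form $\langle1\rangle$ over $(B,\tau)$. Its endomorphism algebra lies in $[A]$, has degree $2ni+mj$, and carries the adjoint involution.
\end{proof}

\subsection{Involutions in Odd Degree}

\begin{notation}
Let $n\ge3$ be odd and let $k$ be a field. We write $d(n,k)$ for the least odd dimension of a representation of the algebraic $k$-group $\SL_n$ on which the centre $\mu_n$ acts by $z\mapsto z^{(n+1)/2}$.
\end{notation}

A tensor power of the standard representation shows that $d(n,k)$ exists. Taking determinants shows that it is a multiple of $n$.

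\begin{example}\label{ex:d}
The dual of the standard representation gives $d(3,k)=3$. Suppose $k$ has characteristic $\ell>0$ and $2\ell^j\equiv\pm1\pmod n$ for some $j\ge 0$. Then the $j$-th Frobenius twist of the standard representation, or of its dual, gives $d(n,k)=n$. This applies to every odd $n$ when $\ell=2$. On the other hand $d(5,\CC)=15$, since the irreducible representations of $\SL_5(\CC)$ of dimension less than $15$ are the exterior powers, while the symmetric square of the dual has the required central character.
\end{example}

\begin{proposition}\label{pr:odd}
Let $A$ be an Azumaya algebra of odd degree $n\ge3$ over $X$ such that $\lambda^*[A]=-[A]$. Then the odd number $n^{n+1}$ lies in $\Deg_\lambda(A)$. In particular, $\cores_{X/Y}[A]=0$. If $Y$ is a $k$-scheme, then $\langle 2n,d(n,k)^2\rangle\subseteq\Deg_\lambda(A)$.
\end{proposition}

\begin{proof}
Put $c=(n+1)/2$ and suppose $[B]=c[A]$. Exchanging the two factors defines a $\lambda$-involution of $B\otimes\lambda^*B^\op$, and this algebra has class $2c[A]=[A]$. Thus $(\deg B)^2\in\Deg_\lambda(A)$. The first assertion follows by taking $B=A^{\otimes c}$.

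A representation of dimension $d=d(n,k)$ as above induces a morphism from the central extension $\mu_n\to\SL_n\to\PGL_n$ to the central extension $\Gm\to\GL_d\to\PGL_d$, given by $z\mapsto z^c$ on kernels. Applying it to the torsor of $A$ produces an algebra $B$ of degree $d$ and class $c[A]$. Now use Lemma~\ref{lm:semigroup}.
\end{proof}

\section{Sharpness in Every Degree}\label{sec:sharp}

In this section we fix a field $k$, an integer $n\ge2$, and a divisor $e$ of $n$ having the same prime factors as $n$. All groups and schemes are defined over $k$.

\subsection{Algebras Associated to Torsors}

Let $H=\GL_n\times\GL_n$, with the automorphism $\theta(g,h)=(h^{-\tr},g^{-\tr})$. Embed $\mu_e$ in $H$ by $z\mapsto(z,z)$, and put
\[
Q=H/\mu_e,\qquad \Gamma=Q\rtimes\{1,\theta\}.
\]
Fix an embedding $\Gamma\subseteq\GL_r$. Let $V$ and $V'$ be the standard representations of the two factors of $H$.

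\begin{construction}\label{cn:torsor}
Let $P\to Y$ be a $\Gamma$-torsor. Then $X=P/Q$ is quadratic \'etale over $Y$, and $\lambda$ is induced by $\theta$. Vector bundles on $X$ are the same as $H$-equivariant vector bundles on $P$ on which $\mu_e$ acts trivially. In particular, $\End(V)\otimes\calO_P$ descends to an Azumaya algebra $A$ of degree $n$ over $X$.
\end{construction}

An $H$-equivariant bundle $E$ on $P$ is said to have \emph{weight $j$} if $z\in\mu_e$ acts on it by $z^j$. We regard $\theta^*E$ as $H$-equivariant by means of the automorphism $\theta$ of $H$.

\begin{lemma}\label{lm:bundles}
In Construction~\ref{cn:torsor}:
\begin{enumerate}[label=(\roman*)]
\item $\cores_{X/Y}[A]=0$.
\item If $B\in[A]$ has degree $m$, then $B_P\cong\sEnd(E)$ equivariantly, where $E$ is an $H$-equivariant vector bundle of rank $m$ and weight $1$.
\item If moreover $B$ has a $\lambda$-involution, then $E\cong\theta^*E^\vee\otimes L$ for some $H$-equivariant line bundle $L$.
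\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A'$ be the descent of $\End(V\oplus V')\otimes\calO_P$. It lies in $[A]$, because $V^\vee\otimes(V\oplus V')$ is a representation of $Q$. Put $s=\left[\begin{smallmatrix}0&I_n\\ I_n&0\end{smallmatrix}\right]$. The involution $x\mapsto sx^\tr s$ of $\Mat_{2n}$ sends $\gamma\in H$ to $\theta(\gamma)^{-1}$. Sections of $A'$ are equivariant maps $f$ from $P$ to $\Mat_{2n}$, and so $f\mapsto s(f\circ\theta)^\tr s$ is a $\lambda$-involution of $A'$. Apply Theorem~\ref{th:saltman}.

(ii) Write $B\cong\sEnd_A(M)$ and take $E=M_P\otimes_{\End(V)}V$.

(iii) Put $E'=\theta^*E^\vee$. The involution gives an equivariant isomorphism $\sEnd(E)\cong\sEnd(E')$. Then $L=\sHom_{\sEnd(E)}(E',E)$ is an equivariant line bundle, and evaluation is an isomorphism $E'\otimes L\to E$.
\end{proof}

\subsection{An Obstruction from Chern Classes}

\begin{lemma}\label{lm:vandermonde}
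Let $\rho_1,\dots,\rho_s$ be distinct nonzero elements of a field of characteristic $p>0$, let $b_1,\dots,b_s\in\ZZ$, and let $q$ be a power of $p$. If $\prod_i(1+\rho_it)^{b_i}\equiv1\pmod{t^{sq+1}}$, then $q$ divides every $b_i$.
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=1$ being trivial. Taking logarithmic derivatives gives $\sum_ib_i\rho_i^j=0$ for $1\le j\le s$. By the Vandermonde determinant, $p$ divides every $b_i$. The series $g=\prod_i(1+\rho_it)^{b_i/p}$ satisfies $(g-1)^p\equiv0\pmod{t^{sq+1}}$. Hence $g\equiv1\pmod{t^{sq/p+1}}$, and the induction hypothesis applies.
\end{proof}

\begin{notation}\label{nt:P}
Put $N=n^{2n+3}$, and let
\[
P=\{(x,y)\in\Mat_{(r+N)\times r}\times\Mat_{r\times(r+N)} : yx=I_r\}\cong\GL_{r+N}/\GL_N ,
\]
with $\GL_r$ acting by $g(x,y)=(xg^{-1},gy)$. The quotients $X=P/Q$ and $Y=P/\Gamma$ are homogeneous spaces of $\GL_{r+N}$ whose stabilizers are smooth with reductive identity component. They are therefore smooth, geometrically connected and affine \cite{Ric}, and $P\to Y$ is a $\Gamma$-torsor.

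Let $T$ be the diagonal torus of $H$, let $\hat T=\ZZ^n\times\ZZ^n$ be its character group, and let $W=S_n\times S_n$ be the Weyl group. We write $\mathbf 1=(1,\dots,1)$, and $|u|$ for the sum of the coordinates of a vector $u$.
\end{notation}

The projection $(x,y)\mapsto x$ makes $P$ a torsor under an equivariant vector bundle over the variety of matrices of rank $r$. The complement of that variety in the representation $\Mat_{(r+N)\times r}$ has codimension $N+1$. Homotopy invariance and localization, for equivariant $K$-theory \cite{Tho} and equivariant Chow groups \cite{EG}, therefore give the following facts.
\begin{itemize}
\item The group $K_0^T(P)$ is generated by the classes $[\chi]$ of the characters $\chi\in\hat T$.
\item $\CH^i_T(P)=\Sym^i(\hat T)$ for $i\le N$.
\end{itemize}
In particular, every $T$-equivariant line bundle on $P$ is given by a unique character. If the bundle is $H$-equivariant, this character is $W$-invariant, and so has the form $(a\mathbf1,a'\mathbf1)$.

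\begin{proposition}\label{pr:obstruction}
Let $E$ be an $H$-equivariant vector bundle on $P$ of weight $1$ and rank $m>0$. Then $n\mid m$. If $E\cong\theta^*E^\vee\otimes L$ for an $H$-equivariant line bundle $L$, then $m\in\langle2n,n^2\rangle$.
\end{proposition}

\begin{proof}
Let $p$ be a prime factor of $n$, and hence of $e$. Let $n_p$ be the largest power of $p$ dividing $n$, and let $q$ be the least power of $p$ exceeding $n^2$. Put $\Lambda=\hat T/p\hat T=\FF_p^n\times\FF_p^n$ and
\[
\Lambda_1=\{(u,v)\in\Lambda : |u|+|v|=1\}.
\]
We view $\Lambda_1$ as a set of nonzero elements in an algebraic closure $K$ of the fraction field of $\Sym(\Lambda)$. Since $q\le n^3$ and $\#\Lambda_1+n^2\le n^{2n}$, Lemma~\ref{lm:vandermonde} applies to any congruence modulo $t^{N+1}$ involving at most $\#\Lambda_1+n^2$ elements of $K^\times$.

Write $[E]=\sum_\chi a_\chi[\chi]$ in $K_0^T(P)$. As $\mu_e$ acts trivially on $P$, this group is graded by weight, and we may discard the characters whose weight is not $1$. The remaining ones reduce modulo $p$ to elements of $\Lambda_1$. Collecting terms, we obtain a function $b:\Lambda_1\to\ZZ$ such that $\sum_\chi b(\chi)=m$ and the Chern polynomial of $E$ modulo $p$ satisfies
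\begin{equation}\label{eq:chern}
c_t(E)\equiv\prod_{\chi\in\Lambda_1}(1+\chi t)^{b(\chi)}\pmod{t^{N+1}}.
\end{equation}
By Lemma~\ref{lm:vandermonde}, this congruence determines $b$ modulo $q$. Since $E$ is $H$-equivariant, we also have $[E]=\sum_\chi a_\chi[w\chi]$ for every $w\in W$. Thus $b$ is $W$-invariant modulo $q$.

Every $W$-orbit in $\Lambda_1$ has cardinality divisible by $n_p$. Indeed, let $(u,v)\in\Lambda_1$, and say $|u|\ne0$. Some value then occurs among the coordinates of $u$ with a multiplicity $j$ prime to $p$. The cardinality of the orbit is a multiple of $\binom nj=\frac nj\binom{n-1}{j-1}$, and so of $n_p$. It follows that the sum of $b$ over any $W$-stable subset of $\Lambda_1$ is divisible by $n_p$. In particular $n_p\mid m$. As $p$ was arbitrary, $n\mid m$.

Now suppose $E\cong\theta^*E^\vee\otimes L$, and let $(a\mathbf1,a'\mathbf1)$ be the character of $L$. The functor $\theta^*(-)^\vee\otimes L$ acts on characters by
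\[
\iota(u,v)=(v+a\mathbf1,\ u+a'\mathbf1).
\]
Since $|\mathbf1|=0$ in $\FF_p$, the map $\iota$ permutes $\Lambda_1$, exchanging the values $|u|$ and $|v|$. As before, $b$ is $\iota$-invariant modulo $q$.

If $n$ is even, take $p=2$. Then $\Lambda_1$ is the disjoint union of the $W$-stable sets $\{|u|=1\}$ and $\{|v|=1\}$, which are exchanged by $\iota$. So $m$ is congruent modulo $q$ to twice a multiple of $n_2$. Since $2n_2\mid q$, we get $2n_2\mid m$, and therefore $2n\mid m$.

If $n$ is odd, then $\langle2n,n^2\rangle$ consists of the positive multiples of $n$ that are even or at least $n^2$. So we assume $m<n^2$ and prove that $m$ is even. The Chern classes of $E$ vanish above its rank, and hence $c_t(E)=\prod_{i=1}^m(1+\rho_it)$ with $\rho_i\in K$. For $\chi\in\Lambda_1$, let $b'(\chi)$ be the number of indices $i$ with $\rho_i=\chi$. Lemma~\ref{lm:vandermonde}, applied to the quotient of the two sides of \eqref{eq:chern}, gives $b'\equiv b\pmod q$. The values of $b'$ and their sum lie between $0$ and $m<q$. Consequently $b'$ is invariant under $W$ and $\iota$, and $\sum_\chi b'(\chi)=m$.

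Let $(u,v)$ lie in the support of $b'$. Its $W$-orbit has at most $m<n^2$ elements. A vector that is not a multiple of $\mathbf1$ has at least $n$ images under $S_n$, so one of $u,v$ is a multiple of $\mathbf1$. They cannot both be, because $|u|+|v|=1$. The support of $b'$ thus falls into two parts, according to which of $u,v$ is a multiple of $\mathbf1$. The map $\iota$ exchanges these parts, so $m$ is even.
\end{proof}

\begin{theorem}\label{th:main}
Let $k$ be a field, let $n\ge2$, and let $e$ be a divisor of $n$ having the same prime factors as $n$. There exist a quadratic \'etale morphism $X\to Y$ of smooth, geometrically connected, affine $k$-varieties and an Azumaya algebra $A$ of degree $n$ over $X$ such that:
\begin{enumerate}[label=(\roman*)]
\item $A$ has period $e$ and index $n$.
\item $\cores_{X/Y}[A]=0$.
\item $\Deg_\lambda(A)\subseteq\langle2n,n^2\rangle$.
\end{enumerate}
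In particular, $\min\Deg_\lambda(A)=2n$.
\end{theorem}

\begin{proof}
Apply Construction~\ref{cn:torsor} to the torsor of Notation~\ref{nt:P}. Lemma~\ref{lm:bundles} and Proposition~\ref{pr:obstruction} give (ii), (iii) and the value of the index. The last assertion then follows from Theorem~\ref{th:saltman}.

Since $V^{\otimes e}$ is a representation of $Q$, we have $e[A]=0$. Conversely, suppose $A^{\otimes j}\cong\sEnd(M)$ for a vector bundle $M$ on $X$. Then $V^{\otimes j}\otimes\calO_P\cong M_P\otimes L$ for an $H$-equivariant line bundle $L$ of weight $j$. The character $(a\mathbf1,a'\mathbf1)$ of $L$ is trivial on $\mu_e$, so $e\mid j$.
\end{proof}

\begin{remark}
The proof uses only an isomorphism $B\cong\lambda^*B^\op$. So the restriction on degrees in (iii) applies to every $B\in[A]$ that has a $\lambda$-semilinear anti-automorphism of any order.
\end{remark}

\subsection{The Degrees that Always Occur}

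Let $M_\infty=\Spec k[t_{ij}: i\ge1,\ 1\le j\le r]$. It is the limit of the spaces $M_N$ of $N\times r$ matrices, where $N$ now varies. Let $P_\infty\subseteq M_\infty$ be the open subscheme of matrices of rank $r$. The locus where a given $r\times r$ minor is invertible is equivariantly isomorphic to the product of $\GL_r$ with an affine space of infinite dimension. The quotients of these loci by $\Gamma$ glue to a scheme $Y_\infty$, and $P_\infty\to Y_\infty$ is a $\Gamma$-torsor.

\begin{lemma}\label{lm:extend}
Restriction is an equivalence from the category of $H$-equivariant vector bundles of finite rank on $M_\infty$ to the corresponding category on $P_\infty$.
\end{lemma}

\begin{proof}
For $r+1\le N\le\infty$, let $j_N:\Omega_N\to M_N$ be the inclusion of the locus where the first $r+1$ rows have rank $r$. It is a flat base change of $j_{r+1}$, whose image has a complement of codimension $2$. Hence $j_{\infty*}\calO=\calO$, and this persists after taking the product with any $k$-scheme. Since $\Omega_\infty\subseteq P_\infty$, restriction of vector bundles from $M_\infty$ to $P_\infty$ is fully faithful, also after such a product. It is therefore enough to extend the underlying vector bundles; equivariant structures and morphisms then extend uniquely.

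Let $E$ be a vector bundle on $P_\infty$. As $\Omega_\infty=\lim\Omega_N$ is a limit of noetherian schemes along affine maps, $E|_{\Omega_\infty}$ is the pullback of a vector bundle $E_N$ on $\Omega_N$ for some finite $N$. The sheaf $F_N=j_{N*}E_N$ is coherent, because $M_N$ is smooth and $M_N-\Omega_N$ has codimension $2$. By flat base change, its pullback to $M_\infty$ is $F=j_{\infty*}(E|_{\Omega_\infty})$, and $F|_{P_\infty}\cong E$. The morphism $P_\infty\to M_N$ is flat and surjective. Thus $F_N$ is locally free, and so is $F$.
\end{proof}

\begin{theorem}\label{th:universal}
Let $k$ be a field and let $n\ge2$. Let $D$ be the intersection of the sets $\Deg_\lambda(A)$, taken over all quadratic \'etale morphisms of $k$-schemes $X\to Y$ and all Azumaya algebras $A$ of degree $n$ over $X$ with trivial corestriction. Then
\[
D=\begin{cases}\{2n,4n,6n,\dots\}&\text{if $n$ is even,}\\ \langle2n,\ d(n,k)^2\rangle&\text{if $n$ is odd.}\end{cases}
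\]
Moreover, $D=\Deg_\lambda(A)$ for a single such algebra over an integral scheme $X$. If $n$ is even or $d(n,k)=n$, then $X$ may be taken to be a smooth affine variety.
\end{theorem}

\begin{proof}
The displayed set is contained in $D$ by Theorem~\ref{th:saltman}, Lemma~\ref{lm:semigroup} and Proposition~\ref{pr:odd}. If $n$ is even or $d(n,k)=n$, Theorem~\ref{th:main} finishes the proof.

For arbitrary odd $n$, take $e=n$ and apply Construction~\ref{cn:torsor} to $P_\infty\to Y_\infty$. Let $m\in\Deg_\lambda(A)$, and let $E$ and $L$ be as in Lemma~\ref{lm:bundles}. Extend them to $M_\infty$ by Lemma~\ref{lm:extend}, and take fibres at the origin, which is fixed by $\Gamma$. This yields a representation $E_0$ of $H$ of dimension $m$ and weight $1$, and a character $L_0$, with $E_0\cong\theta^*E_0^\vee\otimes L_0$.

Restrict to $\SL_n\times\SL_n$, which contains $\mu_n$ and has no non-trivial characters. The triviality of $\det E_0$ gives $n\mid m$. The simple representations of this group are the products $U\boxtimes U'$ of simple representations of $\SL_n$. Comparing formal characters shows that $\theta^*(U\boxtimes U')^\vee\cong U'\boxtimes U$. Hence $U\boxtimes U'$ and $U'\boxtimes U$ occur equally often as composition factors of $E_0$.

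If $m$ is odd, it follows that $E_0$ has a composition factor $U\boxtimes U$ with $\dim U$ odd. The centre of $\SL_n$ acts on $U$ by $z\mapsto z^c$ for some $c$, and $2c\equiv1\pmod n$ because $E_0$ has weight $1$. Therefore $m\ge(\dim U)^2\ge d(n,k)^2$. Both $m$ and $d(n,k)^2$ are odd multiples of $n$, so $m\in\langle2n,d(n,k)^2\rangle$. If $m$ is even, then $2n\mid m$.
\end{proof}

\begin{remark}\label{rm:adams}
For topological Azumaya algebras of odd degree $n$ on a CW complex with involution, the condition $\lambda^*[A]=-[A]$ always produces an involution in degree $n^2$. To see this, choose a prime $\ell>n$ with $2\ell\equiv1\pmod n$. By \cite{Wil}, there is a self-map of $B\PU_n$ extending the $\ell$-th power map of the maximal torus. It acts by $\ell$ on $\pi_2(B\PU_n)$, hence on $\Hoh^3(B\PU_n,\ZZ)$, and so it turns $A$ into an algebra $B$ of degree $n$ and class $\ell[A]$. Now argue as in Proposition~\ref{pr:odd}. Thus the bound $n^2$ in Theorem~\ref{th:main} cannot be raised by passing to the space of complex points alone.
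\end{remark}

\begin{question}
Let $n\ge5$ be odd, and let $A$ be an algebra of degree $n$ with trivial corestriction, where $X\to Y$ is a morphism of affine complex varieties. Must $n^2$ lie in $\Deg_\lambda(A)$?
\end{question}

\section{Examples of Least Dimension}\label{sec:dim}

This section is independent of Section~\ref{sec:sharp}. We write $\SU_m$ for the special unitary group of the unit hermitian form of rank $m$ over $X/Y$, and $\PU_m$ for its quotient by its centre. Azumaya algebras of degree $m$ with $\lambda$-involution correspond to $\PU_m$-torsors over $Y$. Indeed, \'etale locally on $Y$, each of them is $\Mat_m\times\Mat_m^\op$ with the exchange involution.

\subsection{Even Degree}

Cohomology in this subsection is fppf cohomology. Over a field, the class used in the next proof is that of the discriminant algebra; see \cite[\S\S10, 31]{KMRT}.

\begin{lemma}\label{lm:disc}
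Suppose that the natural map $\Hoh^2(Y,\mu_2)\to\Hoh^2(X,\Gm)$ is zero. If $A$ has even period $n$, then every element of $\Deg_\lambda(A)$ is divisible by $2n$.
\end{lemma}

\begin{proof}
Let $B\in[A]$ have degree $m$ and a $\lambda$-involution. Then $n\mid m$, so $m$ is even. The centre $Z$ of $\SU_m$ is the twist of $\mu_m$ by $X\to Y$, acting by inversion. The $\PU_m$-torsor of $B$ has a boundary $\beta\in\Hoh^2(Y,Z)$. Over $X$, the extension $Z\to\SU_m\to\PU_m$ becomes $\mu_m\to\SL_m\to\PGL_m$, so $\beta$ maps to $[B]$ in $\Hoh^2(X,\Gm)$. Inversion is trivial on $\mu_2$, and therefore $z\mapsto z^{m/2}$ is a homomorphism $Z\to\mu_2$ over $Y$. It carries $\beta$ to a class in $\Hoh^2(Y,\mu_2)$ that maps to $\frac m2[B]$. Hence $n\mid\frac m2$.
\end{proof}

\begin{example}\label{ex:dedekind}
Let $F=\QQ(\sqrt{-5})$ and $K=F(\sqrt{-1})=F(\sqrt5)$. The extension $K/F$ is unramified, so $R=\calO_K[1/5]$ is quadratic \'etale over $S=\calO_F[1/5]$. The field $F$ has no real places and one prime above $5$, and that prime splits in $K$. By class field theory, $\Hoh^2(S,\Gm)=0$, while $\Br(R)$ consists of the classes with invariants $(a,-a)$ at the two primes above $5$ and $0$ elsewhere \cite[III, \S2]{Gro}.

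Let $n$ be even, and let $A$ be a maximal $R$-order in the division algebra with invariants $(1/n,-1/n)$. It is an Azumaya algebra of degree and period $n$, and its corestriction is trivial. By Lemma~\ref{lm:disc}, $\Deg_\lambda(A)=\{2n,4n,\dots\}$. So one Dedekind domain serves for all even $n$. This is an instance of the parity condition familiar in the arithmetic of unitary groups; compare \cite[\S2]{Clo}.
\end{example}

\begin{example}\label{ex:torus}
Let $n$ be even, and let $k$ be algebraically closed of characteristic not dividing $n$. Let $X=\Spec k[x^{\pm1},y^{\pm1}]$, with the free involution $\lambda(x,y)=(-x,y^{-1})$, and let $Y$ be the quotient. The symbol algebra $A=(x,y)_n$ has degree $n$. Its period is also $n$, as its residue along $x=0$ shows. For compatible roots of unity, its class equals that of the symbol $(x^2,y)_{2n}$. Since $x^2$ is a unit on $Y$, the projection formula gives $\cores_{X/Y}[A]=(x^2,yy^\lambda)_{2n}=0$.

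The sequence $1\to\mu_2\to\pi_*\mu_2\to\mu_2\to1$ yields an exact sequence
\[
\Hoh^2(Y,\mu_2)\xrightarrow{\pi^*}\Hoh^2(X,\mu_2)\to\Hoh^2(Y,\mu_2)\to\Hoh^3(Y,\mu_2).
\]
The last group vanishes, since $Y$ is an affine surface, and $\Hoh^2(X,\mu_2)\cong\ZZ/2$. If $\pi^*$ were nonzero, it would be surjective, and exactness would force $\Hoh^2(Y,\mu_2)=0$, which is absurd. So $\pi^*=0$, and Lemma~\ref{lm:disc} gives $\Deg_\lambda(A)=\{2n,4n,\dots\}$. By Tsen's theorem, there is no such example on a smooth curve over $k$.
\end{example}

\subsection{Odd Degree and Dimension at Most Two}

Let $n\ge3$ be odd. In the next definition and the two lemmas that follow, $X$ and $Y$ are regular and integral, with function fields $K$ and $F$.

We use the following classical form. Let $R/S$ be a quadratic \'etale extension of rings, and let $f\in S[t]$ be monic of odd degree $j$. For $a,b\in R[t]/(f)$, let $q_f(a,b)$ be the coefficient of $t^{j-1}$ in $a^\lambda b$. This is a regular hermitian form over $R$, for which multiplication by $t$ is self-adjoint. The elements $t^i$ with $0\le i<(j-1)/2$ span a totally isotropic submodule. In particular, over $K/F$ the form $q_f$ is the sum of a hyperbolic form and a form of rank $1$.

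\begin{definition}
A $\lambda$-involution of a central simple $K$-algebra of degree $n$ is \emph{distinguished} if, over some separable extension of $F$ of odd degree, the algebra splits and the involution becomes adjoint to a hermitian form of Witt index $(n-1)/2$.
\end{definition}

The name is borrowed from the theory in degree $3$ developed in \cite{HKRT}. The existence proof below reduces the structure group to a torus of the quasi-split group, as in Steinberg's work \cite{Ste}.

\begin{lemma}\label{lm:exist}
Let $A$ be an Azumaya algebra of degree $n$ over $X$ with trivial corestriction. Let $S$ be a local ring of $Y$, and write $X\times_Y\Spec S=\Spec R$. Then $[A_R]$ contains an algebra of degree $n$ with a $\lambda$-involution that is distinguished over $K$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:saltman}, $A_R$ has a $\lambda$-involution $\sigma$. We first find a symmetric element $a$ whose reduced characteristic polynomial $f\in S[t]$ has invertible discriminant. The symmetric elements form a free $S$-module whose extension to $R$ is $A_R$, so it suffices to do this over the residue field of $S$. If that field is infinite, a general symmetric element will do. If it is finite, then by Lang's theorem there is only one algebra of degree $n$ with $\lambda$-involution over it. This is the algebra with the involution adjoint to $q_g$, for any monic separable $g$ of degree $n$, and multiplication by $t$ will do.

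Put $E=R[t]/(f)$. Consider triples consisting of an Azumaya $R$-algebra of degree $n$, a $\lambda$-involution, and a symmetric element with reduced characteristic polynomial $f$. All such triples are \'etale locally isomorphic over $S$, since the element can locally be diagonalized. One of them is
\[
\mathcal T_0=(\End_R(E),\ \mathrm{ad}_{q_f},\ t).
\]
Its automorphism group $J$ is an $S$-torus, with $J_R=(\Res_{E/R}\Gm)/\Gm$. The triples are thus classified by the abelian group $\Hoh^1(S,J)$, with $\mathcal T_0$ corresponding to $0$. The Brauer class of a triple is its image under the homomorphism
\[
\Hoh^1(S,J)\to\Hoh^1(R,J_R)\to\Hoh^2(R,\Gm).
\]

Let $\xi$ be the class of $(A_R,\sigma,a)$. Its restriction $\xi_F$ has finite order. Choose a power $w$ of $2$ such that $w\equiv1\pmod n$ and $w\xi_F$ has odd order. The triple corresponding to $w\xi$ has Brauer class $w[A_R]=[A_R]$. The class $w\xi_F$ vanishes over some finite Galois extension of $F$. Having odd order, it already vanishes over the fixed field of a Sylow $2$-subgroup, by restriction and corestriction. Over this field, which has odd degree, the triple becomes isomorphic to $\mathcal T_0$. Its involution is therefore distinguished.
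\end{proof}

\begin{lemma}\label{lm:unique}
Any two distinguished involutions $\sigma,\sigma'$ of a central simple $K$-algebra $C$ of degree $n$ are conjugate.
\end{lemma}

\begin{proof}
This is an application of the odd degree descent of Bayer-Fluckiger and Lenstra \cite{BL}. We include the argument in order to cover characteristic $2$.

Write $\sigma'=\Int(u)\circ\sigma$ with $u=\sigma(u)\in C^\times$ \cite[Prop.~2.18]{KMRT}. Hermitian forms of rank $n$ and Witt index $(n-1)/2$ are all similar. So $\sigma$ and $\sigma'$ become conjugate over a separable extension $L=F[t]/(f)$ of odd degree. That is, $u=a\sigma(g)g$ with $a\in L^\times$ and $g\in C_L^\times$. Put $u'=\Nrd(u)u$. Then $u'=\sigma(g')g'$, where $g'=a^{(n+1)/2}\Nrd(g)g$. Hence the hermitian forms $\langle u'\rangle$ and $\langle1\rangle$ over $(C,\sigma)$ become isometric over $L$.

Composing these forms with the functional $L\to F$ that extracts the top coefficient gives $q_f\otimes\langle u'\rangle\cong q_f\otimes\langle1\rangle$. Since $\sigma$ is of the second kind, all hermitian forms are even, and Witt cancellation holds in every characteristic \cite[Ch.~7, \S9]{Sch}. Cancelling the hyperbolic parts and rescaling, we get $\langle u'\rangle\cong\langle1\rangle$. So $u'=\sigma(h)h$ for some $h\in C^\times$, and $\sigma'=\Int(u')\circ\sigma$ is conjugate to $\sigma$.
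\end{proof}

\begin{proposition}\label{pr:dimtwo}
Let $Y$ be a regular noetherian scheme of dimension at most $2$, and let $A$ be an Azumaya algebra of odd degree $n$ over $X$ with trivial corestriction. Then $n\in\Deg_\lambda(A)$.
\end{proposition}

\begin{proof}
We may assume $Y$ is integral. If $X=Y\sqcup Y$ and $A=A_1\times A_2$, then $A_1\times A_1^\op$ lies in $[A]$ and has the exchange involution. So assume $X$ is integral.

By Lemma~\ref{lm:exist} with $S=F$, the algebra $A_K$ has a distinguished involution $\tau$. Extend $(A_K,\tau)$ to an Azumaya algebra with involution over the preimage of a dense open set $U\subseteq Y$. For a point $y\in U$ of codimension $1$, let $B_y\subseteq A_K$ be its localization at $y$. For each of the finitely many points $y\notin U$ of codimension $1$, Lemmas~\ref{lm:exist} and~\ref{lm:unique} provide a $\tau$-stable Azumaya order $B_y\subseteq A_K$ over $(\pi_*\calO_X)_y$.

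We conclude as in \cite[\S7]{AG}. Let $B$ be the sheaf whose sections over a nonempty open subset of $Y$ are the elements of $A_K$ lying in $B_y$ for all its points $y$ of codimension $1$. This is a coherent, reflexive, $\tau$-stable $\pi_*\calO_X$-algebra, which we view as a sheaf on $X$. It is locally free, as $X$ is regular of dimension at most $2$. The map $B\otimes B^\op\to\sEnd(B)$ is an isomorphism in codimension $1$, and hence everywhere, so $B$ is Azumaya. Finally $[B]=[A]$, since $\Br(X)\to\Br(K)$ is injective \cite[II, Cor.~1.8]{Gro}.
\end{proof}

\subsection{Odd Degree and Dimension Three}

Let $n\ge3$ be odd. In this subsection $Y$ is an $\RR$-scheme, $X=Y_\CC$, and $\lambda$ is complex conjugation.

Let $G=(\Res_{\CC/\RR}\SL_n)/Z$, where $Z$ is the centre of $\SU_n\subseteq\Res_{\CC/\RR}\SL_n$. There are natural homomorphisms
\[
\PU_n\hookrightarrow G\to\Res_{\CC/\RR}\PGL_n .
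\]
By means of the second, a $G$-torsor over $Y$ determines an Azumaya algebra $A$ of degree $n$ over $X$. We have $G_\CC=(\SL_n\times\SL_n)/\{(z,z^{-1}):z\in\mu_n\}$, and the two projections to $\PGL_n$ give $A$ and $\lambda^*A$. The tensor product of the two standard representations is a representation of $G_\CC$, so $\lambda^*[A]=-[A]$. Thus $A$ has trivial corestriction, by Proposition~\ref{pr:odd}.

Since $Z$ has odd order, $\Hoh^1(\RR,Z)=\Hoh^2(\RR,Z)=0$. It follows that $G(\RR)=\PGL_n(\CC)$ and that $\Hoh^1(\RR,G)$ is trivial.

\begin{construction}\label{cn:real}
Embed $G$ in $G'=\Res_{\CC/\RR}\SL_N$ for some $N$. Let $Y_0=G'/G$, a smooth, geometrically connected, affine real variety, and let $A$ be the algebra determined by the $G$-torsor $G'\to Y_0$. By the preceding paragraph,
\[
Y_0(\RR)=\SL_N(\CC)/\PGL_n(\CC).
\]
Let $\Sigma$ be the multiplicative set of those $f\in\RR[Y_0]$ whose zero set in $Y_0(\RR)$ is empty or has codimension at least $4$. For $f\in\Sigma$, write $Y_f$ for the open subvariety where $f$ is invertible. Put
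\[
S=\Sigma^{-1}\RR[Y_0],\qquad R=S\otimes_\RR\CC .
\]
A prime ideal of $\RR[Y_0]$ of height at least $4$ meets $\Sigma$: take the sum of the squares of a finite set of generators. Hence $S$ and $R$ are regular domains of dimension at most $3$.
\end{construction}

\begin{lemma}\label{lm:top}
For $f\in\Sigma$, the manifold $Y_f(\RR)$ is connected, and the topological Brauer class of $A$ in $\Hoh^3(Y_f(\RR),\ZZ)$ has order $n$.
\end{lemma}

\begin{proof}
The real zero set of $f$ is closed, and is a finite union of submanifolds of codimension at least $4$. By transversality, the inclusion $Y_f(\RR)\to Y_0(\RR)$ is $3$-connected. The map $Y_0(\RR)\to B\PGL_n(\CC)$ classifying $A$ has homotopy fibre $\SL_N(\CC)$, which is $2$-connected, so this map is also $3$-connected. The composite is therefore injective on $\Hoh^3(-,\ZZ)$. The universal Brauer class generates $\Hoh^3(B\PGL_n(\CC),\ZZ)\cong\ZZ/n$.
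\end{proof}

For the next two lemmas, fix $f\in\Sigma$ and an algebra $B$ of odd degree $m$ over $(Y_f)_\CC$ that is Brauer equivalent to $A$ and has a $\lambda$-involution $\sigma$. At a point of $Y_f$ with values in a real closed extension of $\RR$, the involution is adjoint to a hermitian form with $a$ positive and $b$ negative squares. After scaling, $a>b$. The regular quadratic form $z\mapsto\Trd(z^2)$ on the symmetric elements has signature $(a-b)^2$ at that point; see \cite[\S11]{KMRT}. This signature is constant on the connected space $Y_f(\RR)$. By the Tarski--Seidenberg transfer principle \cite[Ch.~5]{BCR}, it has the same value at all points over all real closed extensions of $\RR$. So $a$ and $b$ are independent of the point.

\begin{lemma}\label{lm:lower}
We have $a-b\ge n$.
\end{lemma}

\begin{proof}
Over $Y_f(\RR)$, the pair $(B,\sigma)$ is a locally trivial bundle of algebras with involution. As $a\ne b$, every similitude of the hermitian form has a positive multiplier, so the structure group is $\Un(a,b)/\Un(1)$. It reduces to the maximal compact subgroup $(\Un(a)\times\Un(b))/\Un(1)$. The Brauer class is the obstruction to lifting the resulting bundle to $\Un(a)\times\Un(b)$. The determinants of the two factors restrict to the characters $z^a$ and $z^b$ of $\Un(1)$, so both $a$ and $b$ annihilate this class. By Lemma~\ref{lm:top}, $n$ divides the positive integer $a-b$.
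\end{proof}

\begin{lemma}\label{lm:upper}
We have $a-b\le m/n$.
\end{lemma}

\begin{proof}
Let $F=\RR(\!(x)\!)(\!(y)\!)$ and $K=F\otimes_\RR\CC$. Let $\Delta$ be the symbol algebra over $K$ given by $u^n=x$, $v^n=y$ and $vu=\zeta uv$, where $\zeta=e^{2\pi i/n}$. It is a division algebra, and it has a $\lambda$-involution fixing $u$ and $v$. It therefore defines a $\PU_n$-torsor over $F$, and so a $G$-torsor whose associated algebra is $\Delta$.

Since $\Hoh^1(F,G')$ is trivial, this $G$-torsor is the fibre of $G'\to Y_0$ over some $y_0\in Y_0(F)$. All points of the orbit $G'(F)y_0$ have isomorphic fibres, and the orbit is Zariski dense. So we may assume $y_0\in Y_f(F)$. The fibre of $B$ at $y_0$ is then isomorphic to $\Mat_{m/n}(\Delta)$.

Choose a symmetric element $z$ of this fibre whose reduced characteristic polynomial $g\in F[t]$ is separable, and write $F[t]/(g)$ as a product of fields $L_j$. The product of the algebras $L_j\otimes_FK$ is an \'etale $K$-subalgebra of dimension $m$, so each of its field factors splits $\Delta$. Thus $n$ divides every $[L_j:F]$, and there are at most $m/n$ fields $L_j$.

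Each $L_j$ is henselian, with value group isomorphic to $\ZZ^2$ and residue field $\RR$ or $\CC$. So $L_j^\times/\pm L_j^{\times2}$ has order $4$, and $L_j$ has at most $4$ orderings. The field $F$ has exactly $4$ orderings. One of them therefore has at most $m/n$ extensions to the fields $L_j$ in total. In other words, $g$ has at most $m/n$ roots in the corresponding real closure $F'$.

Over $F'$, the element $z$ is an operator with distinct eigenvalues that is self-adjoint for a hermitian form of signature $(a,b)$. Its eigenvalues outside $F'$ come in conjugate pairs, and the eigenvectors of each pair span a hyperbolic plane orthogonal to all other eigenvectors. Hence $a-b$ is at most the number of roots of $g$ in $F'$.
\end{proof}

\begin{proposition}\label{pr:dimthree}
The Azumaya $R$-algebra $A_R$ of Construction~\ref{cn:real} has degree, period and index $n$. Its corestriction to $S$ is trivial, and $\Deg_\lambda(A_R)\subseteq\langle2n,n^2\rangle$.
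\end{proposition}

\begin{proof}
Azumaya algebras, involutions and Brauer equivalences over $R$ are all defined over $(Y_f)_\CC$ for some $f\in\Sigma$. So Lemma~\ref{lm:top} shows that the period is $n$, and hence so is the index. The corestriction was treated above. Let $m\in\Deg_\lambda(A_R)$. Then $n\mid m$, and if $m$ is odd, Lemmas~\ref{lm:lower} and~\ref{lm:upper} give $m\ge n^2$.
\end{proof}

\begin{theorem}\label{th:dimension}
Let $n\ge2$. Consider the regular noetherian schemes $Y$ that admit a quadratic \'etale morphism $X\to Y$ and an Azumaya algebra $A$ of degree $n$ over $X$ with trivial corestriction and $\min\Deg_\lambda(A)=2n$. The least dimension of such a scheme is $1$ if $n$ is even and $3$ if $n$ is odd. In both cases it is attained with $X$ affine and integral, and $A$ of period and index $n$.
\end{theorem}

\begin{proof}
A regular noetherian scheme of dimension $0$ is a finite disjoint union of spectra of fields, and there $n\in\Deg_\lambda(A)$ by the theorem of Albert, Riehm and Scharlau. For even $n$, Example~\ref{ex:dedekind} has dimension $1$. For odd $n$, Proposition~\ref{pr:dimtwo} excludes dimensions up to $2$. Proposition~\ref{pr:dimthree} gives an example of dimension at most $3$, and hence of dimension exactly $3$.
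\end{proof}

\begin{question}
For odd $n$, what is the least dimension of such an example in which $Y$ is a smooth complex variety? Is it bounded independently of $n$?
\end{question}

\end{document}
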